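\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\real{\mathbb{R}}
\def\cone{\mathbf{C}}
\def\NN{\mathbf{N}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\UU{\mathcal{U}}
\def\D{\,\mathrm{d}}
\def\inter{\operatorname{int}}

\begin{document}

\title[Which characteristic functions are bounded multipliers?]{Which characteristic functions are bounded multipliers on anisotropic spaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary Borel set, we decide whether its characteristic function is a bounded multiplier on Baladi's anisotropic spaces $\UU^{t,s}_p$, for all $1\le p\le\infty$ and $-(r-1)<s<-t<0$, except at one critical value of $s$. The criterion is a quantitative form of transversality to the admissible leaves. For half-spaces we also settle the critical value: boundedness holds if and only if the boundary is transversal and $s>-1+1/p$. The positive results allow Lipschitz and fractal boundaries, need no enlargement of cones, and hold on the closure of the smooth functions.
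\end{abstract}

\maketitle

\section{Introduction}

Given a Banach space of distributions, one may ask for which sets $\Lambda$ the map $\varphi\mapsto 1_\Lambda\varphi$ is bounded, that is, when $1_\Lambda$ is a \emph{bounded multiplier}. For a half-space and the Sobolev space $H^t_p$, $1<p<\infty$, Strichartz \cite{Str} found the exact range $-1+1/p<t<1/p$. Rough sets in isotropic spaces were studied by Gulisashvili \cite{Gu}, Frazier--Jawerth \cite{FJ}, and Sickel \cite{Si}, among others. See \cite{YSY} for recent work and further references.

In dynamics, the question comes from piecewise smooth hyperbolic maps. Their transfer operators first cut a distribution along the singularities and then transport the pieces. Since \cite{BKL}, such operators have been studied on anisotropic spaces, whose elements are regular in unstable directions and rough in stable ones. Among the geometric spaces, defined by integration along admissible stable leaves \cite{GL}, there are versions which tolerate discontinuities in dimension two \cite{DL,DZ}. Spaces of Triebel type do so in all dimensions, under assumptions on the stable bundle or on bunching \cite{BG1,BG2}. The microlocal spaces of \cite{BT1} do not, by an example of Gou\"ezel \cite[App.~A]{B1}.

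Baladi \cite{B1} proposed a scale $\UU^{t,s}_p$ which combines a Paley--Littlewood decomposition with a supremum over $C^r$ leaves, and she conjectured that it admits transversal characteristic functions as multipliers. In \cite[Theorem~3.1]{B2} she obtained this property for transversal half-spaces when
\begin{equation}\label{old}
1<p<\infty\,,\qquad \max\{t-(r-1),-1+1/p\}<s<-t<0\,.
\end{equation}
She deduced a bound for piecewise $C^r$ boundaries, at the price of enlarging the cones on the right-hand side. In \cite{B2}, the closure of the smooth functions used in \cite{B1} is replaced by a possibly larger space. We know of no later improvement, and of no converse.

\smallskip

We introduce a notion of $\kappa$-transversality, $0<\kappa\le1$, for arbitrary Borel sets. Let $p'$ be the exponent conjugate to $p$. {\it Our main result, Theorem~\ref{main}, says that $\kappa$-transversality for some $\kappa>|s|p'$ is sufficient for the multiplier property, that $\kappa$-transversality for $\kappa=|s|p'$ is necessary, and that only trivial sets give multipliers if $|s|p'\ge1$.} It covers all the parameters for which the spaces are defined in \cite{B2}. In particular, there is no nontrivial characteristic multiplier for $p=1$, the value giving the best spectral bounds in \cite{B1}. For half-spaces we get a necessary and sufficient condition (Corollary~\ref{smooth}).

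The sufficient condition holds in a wider range (Theorem~\ref{suff}). For piecewise Lipschitz transversal boundaries, \eqref{old} is replaced by
\begin{equation}\label{new}
1\le p\le\infty\,,\qquad t>0\,,\qquad -1+1/p<s<1/p-t\,,
\end{equation}
with no condition involving $r$ and no loss on the cones. The result also holds on the original space of \cite{B1}. The range \eqref{new} contains the range $-1+1/p<s<0<t<1/p$ predicted heuristically in \cite[Remark~3.9]{B1} and \cite[Remark~3.2]{B2}.

Like \cite{B2}, we use paraproducts \cite[Ch.~4]{RS} and the leafwise Young inequality of \cite{BT2,B1}. We do not straighten the boundary. Instead, we measure the dyadic pieces of $1_\Lambda$ in a Morrey norm along each leaf, and we prove a weighted Bernstein inequality for the whole family of leaves. For the converse, we build test functions which isolate a single leaf.

\section{$\UU^{t,s}_p$: Baladi's spaces}

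\subsection{Basic notation}

Let $d=d_s+d_u$ with $d_s,d_u\ge1$. We put $n=d_s$ and write $z=(x,y)\in\real^n\times\real^{d_u}$. The $L_p$ norm is denoted $\|\cdot\|_p$, and $\Delta_hF=F(\cdot+h)-F$. The \emph{spectrum} of a function is the support of its Fourier transform.

Let $\chi:\real_+\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $k\ge0$, let $S^k$ be the Fourier multiplier on $\real^d$ with symbol $\chi(2^{-k}|\xi|)$. Put $S_0=S^0$ and $S_k=S^k-S^{k-1}$. For $k\ge1$, the symbol $\psi_k$ of $S_k$ is supported in $2^{k-1}\le|\xi|\le2^{k+1}$. The kernels of $S_k$ and $S^k$ are bounded by a multiple of
$$\rho_k(z)=2^{kd}(1+2^k|z|)^{-d-1}\,.$$
The same objects on $\real^n$ are denoted $\tilde S^k$, $\tilde S_k$, $\tilde\rho_k$. On $\real^n$ we use the Besov norms
$$
\|f\|_{B^s}=\|f\|_{B^s_{p,\infty}}=\sup_{j\ge0}2^{js}\|\tilde S_jf\|_p\,,\qquad
\|f\|_{B^\sigma_{p',1}}=\sum_{j\ge0}2^{j\sigma}\|\tilde S_jf\|_{p'}\,.
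$$

\subsection{The local and global spaces}

\begin{definition}[Admissible leaves]\label{leaves}
Fix $r>1$ and $C_\FF<\infty$. Let $\FF$ be a nonempty family of graphs $\Gamma=\{(x,\gamma(x))\mid x\in\real^n\}$ with $\|D\gamma\|_{C^{r-1}}\le C_\FF$, invariant under the translations of $\real^d$. Let $\NN\subset\real^d$ be the closure of the set of vectors normal to some $\Gamma\in\FF$ at some point.
\end{definition}

The family $\FF(\cone_+,C_\FF,r)$ associated in \cite[Definition~2.2]{B2} to an unstable cone $\cone_+$ is of this type. For a bounded Borel function $F$ on $\real^d$, put
$$F_\Gamma(x)=F(x,\gamma(x))\,,\qquad |F|_s=\sup_{\Gamma\in\FF}\|F_\Gamma\|_{B^s}\,.$$

\begin{definition}[The local spaces]
Let $1\le p\le\infty$, $t>0$, and $s<1$. For $\varphi\in L_\infty(\real^d)$, set
$$\|\varphi\|_{t,s}=\sup_{\ell\ge0}2^{\ell t}\,|S_\ell\varphi|_s\,.$$
For compact $K\subset\real^d$, let $\UU^{t,s}_p(K)$ be the completion of the space of bounded functions supported in $K$ with finite norm. Let $\mathring\UU^{t,s}_p(K)$ be the closure in it of $C^\infty(K)$, the space of smooth functions supported in $K$.
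\end{definition}

These are the spaces of \cite{B2} and of \cite{B1}, respectively. (Using Riemannian volume on $\Gamma$, as is done there, gives an equivalent norm.) In \cite{B2} the parameters always satisfy $-(r-1)<s<-t<0$.

On a compact manifold $M$, one fixes finitely many charts $\Theta_\omega$, a subordinate smooth partition of unity $\theta_\omega$, and a family $\FF_\omega$ for each chart. The global norm is $\max_\omega\|(\theta_\omega\varphi)\circ\Theta_\omega\|_{t,s}$, and one completes in the same two ways.

\section{Characteristic functions as bounded multipliers}

\subsection{Statement of the main result}

\begin{definition}[Plates and $\kappa$-transversality]
Let $\Gamma\in\FF$, let $Q\subset\real^n$ be a cube of side $R$, and let $0<\epsilon\le R\le1$. The associated \emph{plate} is
$$P=\{(x,y)\mid x\in Q\,,\ |y-\gamma(x)|\le\epsilon\}\,.$$
For $0<\kappa\le1$, an open set $U\subset\real^d$, and a bounded Borel function $g$, let $[g]_{\kappa,U}$ be the smallest $A\le\infty$ such that
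\begin{equation}\label{plate}
\frac1{|P|}\int_P|\Delta_hg|\D z\le A\,(\epsilon/R)^\kappa
\end{equation}
for all plates $P$ and all $|h|\le\epsilon$ with $P\cup(P+h)\subset U$. A Borel set $\Lambda$ is \emph{$\kappa$-transversal in $U$} if $[1_\Lambda]_{\kappa,U}<\infty$.
\end{definition}

This is a scale-invariant, measure-theoretic relative of the weak transversality conditions of \cite{DZ}. To prove that $[g]_{\kappa,U}$ is finite, it is enough to consider plates with $R\le R_0$, for any fixed $R_0>0$: subdivide $Q$, noting that \eqref{plate} is trivial when $\epsilon/R$ is bounded below. So the condition is local on compact sets.

\begin{theorem}[Characteristic functions of Borel sets]\label{main}
Let $1\le p\le\infty$ and $-(r-1)<s<-t<0$. Let $K\subset\real^d$ be compact and let $\Lambda\subset\real^d$ be a Borel set.

{\rm(a)} If $\Lambda$ is $\kappa$-transversal in a neighbourhood of $K$ for some $\kappa>|s|p'$, then $1_\Lambda$ is a bounded multiplier on $\UU^{t,s}_p(K)$ and on $\mathring\UU^{t,s}_p(K)$.

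{\rm(b)} Conversely, assume that
\begin{equation}\label{BMP}
\|1_\Lambda\varphi\|_{t,s}\le C\|\varphi\|_{t,s}\,,\qquad\forall\varphi\in C^\infty(K)\,.
\end{equation}
If $|s|p'<1$, then $\Lambda$ is $|s|p'$-transversal in every open set $U$ with $\overline U\subset\inter K$. If $|s|p'\ge1$ (in particular if $p=1$), then $1_\Lambda$ is almost everywhere constant on each component of $\inter K$.
\end{theorem}

Claim (a) is a special case of the next result.

\begin{theorem}[The sufficient condition]\label{suff}
Let $1\le p\le\infty$, $0<\kappa\le1$, $t>0$, and
$$-\kappa/p'<s<\kappa/p-t\,.$$
There is $C$, depending on $\FF$ only through the Lipschitz constants of the leaves, such that
\begin{equation}\label{bound}
\|g\varphi\|_{t,s}\le C\bigl(\|g\|_\infty+[g]_{\kappa,\real^d}\bigr)\|\varphi\|_{t,s}
\end{equation}
for all bounded Borel $g$ and all compactly supported $\varphi\in L_\infty$. If $[g]_{\kappa,U}<\infty$ for some neighbourhood $U$ of $K$, then $g$ is a bounded multiplier on $\UU^{t,s}_p(K)$ and on $\mathring\UU^{t,s}_p(K)$.
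\end{theorem}

By a \emph{transversal Lipschitz hypersurface} we mean the zero set of a Lipschitz function on a ball, whose gradient lies almost everywhere in a compact convex set disjoint from $\NN$. A $C^1$ hypersurface whose normals avoid $\NN$ is locally of this form.

\begin{corollary}[Lipschitz domains and half-spaces]\label{smooth}
{\rm(a)} Assume \eqref{new}. If, near each point of $K$, the boundary of $\Lambda$ is contained in finitely many transversal Lipschitz hypersurfaces, then $1_\Lambda$ is a bounded multiplier on $\UU^{t,s}_p(K)$ and on $\mathring\UU^{t,s}_p(K)$. If $\Lambda\subset M$ has this property in each chart, then $1_\Lambda$ is a bounded multiplier on both global spaces.

{\rm(b)} Assume $1\le p\le\infty$ and $-(r-1)<s<-t<0$. Suppose that, near some $z_0\in\inter K$, the set $\Lambda$ is one side of a $C^1$ hypersurface through $z_0$ with unit normal $\nu$ at $z_0$. Then \eqref{BMP} implies
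\begin{equation}\label{iff}
\nu\notin\NN\qquad\text{and}\qquad s>-1+1/p\,.
\end{equation}
In particular, a half-space whose boundary meets $\inter K$ gives a bounded multiplier, on either space, if and only if \eqref{iff} holds.
\end{corollary}

\begin{remark}[The cones $\NN$ and $\cone_+$]
The hypothesis in \cite{B2} is $\nu\notin\cone_+$. There, each chord of a leaf is required to be normal to a $d_u$-dimensional subspace of $\cone_+$. This gives $\NN\subset\cone_+$ if $d_s=1$, or if $\cone_+=\{|\xi_x|\le\vartheta|\xi_y|\}$. Whenever $\NN\subset\cone_+$, Corollary~\ref{smooth} contains \cite[Theorem~3.1]{B2}. If the subspace may depend on the chord, the inclusion can fail. For $d_s=2$, $d_u=1$, and $\cone_+=\{|\xi_y|\le|\xi_x|\le2|\xi_y|\}$, horizontal planes are admissible, so $(0,0,1)\in\NN\setminus\cone_+$. For such cones the hypothesis must be read as $\nu\notin\NN$.
\end{remark}

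\begin{remark}[Fractal boundaries and the critical value]
Let $E\subset[0,1]$ be the union of the gaps of even generation of a symmetric self-similar Cantor set of dimension $D\in(0,1)$. Then $\Lambda=\{x_1\in E\}$ is $\kappa$-transversal in a large ball exactly when $\kappa\le1-D$. So every threshold $|s|p'=1-D\in(0,1)$ occurs. In general, when $|s|p'<1$ is precisely the supremum of the admissible $\kappa$, Theorem~\ref{main} gives only a necessary condition, and we leave this case open. We also claim no converse outside the range $-(r-1)<s<-t<0$.
\end{remark}

\subsection{Basic toolbox (Young and Bernstein bounds, Morrey weights)}

Let $X$ be $L_p$, $B^s$, the seminorm $\|\tilde S_j\cdot\|_p$, or one of the Morrey-type norms below. All of them are translation invariant. Since $\FF$ is also translation invariant, Minkowski's inequality gives the \emph{leafwise Young inequality} (cf.\ \cite[Lemma~4.2]{BT2})
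\begin{equation}\label{young}
\sup_\Gamma\|(\eta*F)_\Gamma\|_X\le\|\eta\|_1\sup_\Gamma\|F_\Gamma\|_X\,.
\end{equation}
A bounded function $u$ with spectrum in $|\xi|\le2^{k+2}$ satisfies $u=S^{k+3}u$. Hence
\begin{equation}\label{bern}
|\partial^\alpha u|_s\le C2^{k|\alpha|}|u|_s\,,\qquad
|\Delta_h^Ju|_s\le C\min\{1,2^k|h|\}^J|u|_s\,.
\end{equation}
Fix an integer $J>t$. For $k\ge1$, we can write $\psi_k(\xi)=2^{-kJ}\sum_{|\alpha|=J}\xi^\alpha\eta_\alpha(2^{-k}\xi)$ with $\eta_\alpha\in C_c^\infty$. Use this for $2^k>\mu$, and use \eqref{young} directly for $2^k\le\mu$. We get, for $F\in C_c^\infty$ and $\mu\ge1$,
\begin{equation}\label{star}
\|F\|_{t,s}\le C\mu^t\max_{|\alpha|\le J}\mu^{-|\alpha|}|\partial^\alpha F|_s\,.
\end{equation}
Since $W^1_p\subset B^s$ for $s<1$, the right-hand side is finite.

\begin{lemma}\label{point}
If $u$ is bounded with spectrum in $|\xi|\le2^{k+1}$, then, for $\Gamma\in\FF$ and $j\ge k$,
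$$|u_\Gamma-\tilde S^ju_\Gamma|+|\tilde S_{j+1}u_\Gamma|\le C2^{k-j}(\rho_k*|u|)_\Gamma\,.$$
\end{lemma}

\begin{proof}
From $u=S^{k+2}u$ we get $|\nabla u(z+v)|\le C2^k(1+2^k|v|)^{d+1}(\rho_k*|u|)(z)$. As $\gamma$ is Lipschitz,
$$|u_\Gamma(x-v)-u_\Gamma(x)|\le C2^k|v|(1+2^k|v|)^{d+1}(\rho_k*|u|)_\Gamma(x)\,.$$
Integrate against the kernels of $\tilde S^j$ and $\tilde S_{j+1}$, whose integrals are $1$ and $0$.
\end{proof}

Given $0<\kappa\le1$, put $a=\kappa/p$ and $b=\kappa/p'$, so that $a+b=\kappa$. For $w:\real^n\to\mathbb C$, define the Morrey norm
$$\|w\|_\MM=\sup_QR^{\kappa-n}\int_Q|w|\D x\,,$$
where $Q$ ranges over the cubes of side $R\le1$. Tiling $\real^n$ by cubes of side $2^{-j}$ gives
\begin{equation}\label{mor}
\|\tilde\rho_j*|w|\|_\infty\le C2^{j\kappa}\|w\|_\MM\,,\qquad j\ge0\,.
\end{equation}

\begin{lemma}[Weighted bounds]\label{weight}
Let $w$ be bounded, and put $W=|w|^{1/p}$ (with $W=1$ if $p=\infty$).

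{\rm(i)} $\|\tilde S_j(wf)\|_p\le C2^{jb}\|w\|_\MM^{1/p'}\|Wf\|_p$.

{\rm(ii)} $\|W\tilde S_if\|_p\le C2^{ia}\|w\|_\MM^{1/p}\|\tilde S_if\|_p$.

{\rm(iii)} If $s<a$ and $u$ is a Schwartz function on $\real^d$ with spectrum in $|\xi|\le2^{k+1}$, then
$$\|Wu_\Gamma\|_p\le C2^{k(a-s)}\|w\|_\MM^{1/p}|u|_s\,,\qquad\forall\Gamma\in\FF\,.$$
\end{lemma}

\begin{proof}
For $p=\infty$, claim (i) follows from \eqref{mor} and (ii) is trivial. For $p<\infty$, H\"older's inequality gives
$$|\tilde S_j(wf)|\le C(\tilde\rho_j*|w|)^{1/p'}(\tilde\rho_j*|Wf|^p)^{1/p}\,,\qquad
|\tilde S_if|^p\le C\tilde\rho_i*|\tilde S_if|^p\,.$$
Then (i) and (ii) follow from \eqref{mor} and Fubini's theorem.

For (iii), let $Z<\infty$ be the supremum of $\|W(\cdot+x_0)u_\Gamma\|_p$ over $x_0\in\real^n$ and $\Gamma\in\FF$. Let $j\ge k$, and split $u_\Gamma=\sum_{i\le j}\tilde S_iu_\Gamma+(u_\Gamma-\tilde S^ju_\Gamma)$. We apply (ii) and $s<a$ to the sum. To the remainder we apply Lemma~\ref{point} and Minkowski's inequality, which only translates the leaf and the weight. This gives
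$$Z\le C2^{j(a-s)}\|w\|_\MM^{1/p}|u|_s+C2^{k-j}Z\,.$$
Take for $j-k$ a constant so large that the last term is at most $Z/2$.
\end{proof}

\subsection{Multipliers on a single leaf}

The first lemma is a standard paraproduct estimate. Its endpoint version will serve in the converse.

\begin{lemma}\label{leafmult}
Let $G\in L_\infty(\real^n)$ and $c_m=2^{m\kappa}\|\tilde S_mG\|_\MM$. If $-b<s<a$, then
$$\|Gf\|_{B^s}\le C\bigl(\|G\|_\infty+\sup_mc_m\bigr)\|f\|_{B^s}\,,\qquad\forall f\in L_1\cap L_\infty\,.$$
For $s=-b$, the same holds with $\sum_mc_m$ in place of $\sup_mc_m$.
\end{lemma}

\begin{proof}
Write $\tilde S_j(Gf)=\sum_i\tilde S_j(G\tilde S_if)$. The terms with $|i-j|\le3$ contribute at most $C\|G\|_\infty\|f\|_{B^s}$ to $2^{js}\|\tilde S_j(Gf)\|_p$. If $|i-j|\ge4$, only the pieces $\tilde S_mG$ with $|m-\max\{i,j\}|\le2$ contribute. By Lemma~\ref{weight}(i)--(ii),
$$2^{js}\|\tilde S_j(\tilde S_mG\cdot\tilde S_if)\|_p\le Cc_m2^{(j-m)b+(i-m)a+(j-i)s}\|f\|_{B^s}\,.$$
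The power of $2$ is comparable to $2^{-(j-i)(a-s)}$ if $i<j$, and to $2^{-(i-j)(b+s)}$ if $i>j$. Now sum over $i$.
\end{proof}

\begin{lemma}[From plates to leaves]\label{pieces}
Let $0<\kappa<1$ and $\|g\|_\infty+[g]_{\kappa,\real^d}\le1$. Then, for all $\Gamma\in\FF$ and $\ell,k,m\ge0$,
$$\|(S_\ell g)_\Gamma\|_\MM\le C2^{-\ell\kappa}\,,\qquad\|\tilde S_m(S^kg)_\Gamma\|_\MM\le C2^{-m\kappa}\,.$$
\end{lemma}

\begin{proof}
Put $\epsilon=2^{-\ell}$. For the first claim, cubes of side $R\le\epsilon$ are handled by $\|S_\ell g\|_\infty\le C$. So let $\epsilon<R\le1$, whence $\ell\ge1$. The function $\sum_{j=1}^d|e^{i\epsilon\xi_j}-1|^2$ does not vanish for $1/2\le\epsilon|\xi|\le2$. Dividing $\psi_\ell$ by it, we write $S_\ell g$ as a sum of convolutions of the $\Delta_{\epsilon e_j}g$ with kernels bounded by $C\rho_\ell$.

Let $\omega$ be the uniform probability measure on $\{0\}\times\{|y|\le\epsilon\}$. Since $\rho_\ell\le C\rho_\ell*\omega$, we find
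$$|S_\ell g|\le C\sum_{j=1}^d\rho_\ell*\bigl(\omega*|\Delta_{\epsilon e_j}g|\bigr)\,.$$
The mean of $(\omega*|\Delta_{\epsilon e_j}g|)_\Gamma$ over a cube of side $R$ is the mean of $|\Delta_{\epsilon e_j}g|$ over a plate, so it is at most $(\epsilon/R)^\kappa$. The first claim follows from \eqref{young}, taking for $X$ the supremum of the means over cubes of side $R$.

Next, $\|\tilde S_m(S_ig)_\Gamma\|_\MM\le C\min\{1,2^{i-m}\}2^{-i\kappa}$. For $i\ge m$ this is Young's inequality in $\real^n$. For $i<m$ it follows from Lemma~\ref{point} and \eqref{young}. Summing over $i\le k$ gives the second claim, because $0<\kappa<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{suff}}

The conditions on $s$ are strict, so we may decrease $\kappa$ and assume $\kappa<1$. Normalise $\|g\|_\infty+[g]_{\kappa,\real^d}\le1$ and $\|\varphi\|_{t,s}\le1$. Each $S_k\varphi$ is a Schwartz function, and $|S_k\varphi|_s\le2^{-kt}$. Since $\varphi=\sum_kS_k\varphi$ in $L_2$, the series
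$$S_\ell(g\varphi)=\sum_{k\ge0}S_\ell(g\,S_k\varphi)$$
converges uniformly, and we may bound $|\cdot|_s$ term by term.

If $k\ge\ell-3$, we may replace $g$ by $S^{k+5}g$ without changing the term. Then \eqref{young} and Lemmas~\ref{leafmult} and~\ref{pieces} give
\begin{equation}\label{high}
2^{\ell t}|S_\ell(g\,S_k\varphi)|_s\le C2^{\ell t}|S_k\varphi|_s\le C2^{-(k-\ell)t}\,.
\end{equation}

If $k\le\ell-4$, put $u=S_k\varphi$. We may replace $g$ by $w=\sum_{|i-\ell|\le2}S_ig$, which satisfies $\|w\|_\infty\le C$ and $\|w_\Gamma\|_\MM\le C2^{-\ell\kappa}$. Set $Y=2^{-\ell a}2^{k(a-s-t)}$. Lemma~\ref{weight}(iii) and (i) give, uniformly in $\Gamma$,
$$\|(wu)_\Gamma\|_p\le CY\,,\qquad\|\tilde S_j(wu)_\Gamma\|_p\le C2^{(j-\ell)b}Y\,.$$
By \eqref{young}, both bounds also hold for $v=S_\ell(wu)$. For $j>\ell$, the first bound for $v$, Lemma~\ref{point}, and \eqref{young} give $\|\tilde S_jv_\Gamma\|_p\le C2^{\ell-j}Y$. Since $-b<s<1$, it follows that $|v|_s\le C2^{\ell s}Y$. Thus
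\begin{equation}\label{low}
2^{\ell t}|S_\ell(g\,S_k\varphi)|_s\le C2^{-(\ell-k)(a-s-t)}\,.
\end{equation}
As $t>0$ and $a-s-t>0$, summing \eqref{high} and \eqref{low} over $k$ proves \eqref{bound}.

Now assume only that $[g]_{\kappa,U}<\infty$. Take $\theta\in C_c^\infty(U)$ equal to $1$ on $K$. Looking at small plates, we see that $[\theta g]_{\kappa,\real^d}<\infty$. Replacing $g$ by $\theta g$, we deduce from \eqref{bound} that $g$ is a bounded multiplier on $\UU^{t,s}_p(K)$.

It remains to show that $g\varphi\in\mathring\UU^{t,s}_p(K)$ for $\varphi\in C^\infty(K)$. Choose $\delta\in(0,1)$ with $s<a-t-\delta$. By \eqref{bound}, both $\varphi$ and $g\varphi$ have finite norm $\|\cdot\|_{t+\delta,s}$. By \eqref{bern}, $\|\Delta_hF\|_{t,s}\le C|h|^\delta\|F\|_{t+\delta,s}$. Applying \eqref{bound} to the translates of $g$, we get
$$\|\varphi\,\Delta_hg\|_{t,s}\le\|\Delta_h(g\varphi)\|_{t,s}+\|g(\cdot+h)\Delta_h\varphi\|_{t,s}=O(|h|^\delta)\,.$$
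Hence, for a compactly supported smooth approximate identity $\eta_\epsilon$, the functions $(\eta_\epsilon*g)\varphi\in C^\infty(K)$ converge to $g\varphi$. \qed

\subsection{Test functions adapted to a leaf}

In this subsection and the next, the assumptions of Theorem~\ref{main}(b) are in force. Put $g=1_\Lambda$ and $\sigma=|s|$, so that $t<\sigma<r-1$. Fix an open set $U$ with $\overline U\subset\inter K$, and $\theta\in C^\infty_c(\inter K)$ equal to $1$ near $\overline U$.

Call $\Gamma\in\FF$ \emph{generic} if $(x,\gamma(x))$ is a Lebesgue point of $g$ for almost every $x$. By Fubini's theorem, $\Gamma+(0,y)$ is generic for every $\Gamma$ and almost every $y$.

Since $s<0$, we have $\|f\|_{B^s}\le C\|f\|_p$. We also need that functions bounded in $C^r$ are uniformly bounded multipliers on $B^s$, because $|s|<r$ \cite[\S4.7.1]{RS}. Finally, summing \eqref{bern} over the dyadic pieces of $F$ gives, for any integer $J>t$,
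\begin{equation}\label{diff}
|\Delta^J_hS^kF|_s\le C|h|^t\|F\|_{t,s}\,,\qquad k\ge0\,,\ |h|\le1\,.
\end{equation}

Fix a Schwartz function $\phi$ on $\real$ with compact spectrum, such that $\phi(0)=1$ and $\phi$ vanishes at all other integers. (Multiply $\sin(\pi v)/(\pi v)$ by a Schwartz function with compact spectrum and value $1$ at $0$.)

\begin{lemma}[Nonstationary phase]\label{phase}
There are $c_0>0$ and $C$ such that, if $\Phi:\real^d\to\real$ satisfies $\|D\Phi\|_{C^{r-1}}\le1+2C_\FF$, and if $m\ge0$ and $0<\lambda\le c_02^m$, then
$$\|\phi(\lambda\Phi)-S^m\phi(\lambda\Phi)\|_\infty\le C2^{-m(r-1)}\,.$$
The same holds on $\real^n$, with $\tilde S^m$.
\end{lemma}

\begin{proof}
By Fourier inversion, it suffices to treat $e^{i\mu\Phi}$ with $|\mu|(1+\|D\Phi\|_\infty)\le2^{m-1}$. Fix $z$ and write $\Phi(z+h)=\Phi(z)+D\Phi(z)h+T(h)+O(|h|^r)$, where $T$ is a polynomial with $|T(h)|\le C|h|^2(1+|h|)^r$. Take an integer $I\ge r$, and put
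$$E(h)=e^{i\mu(\Phi(z)+D\Phi(z)h)}\sum_{k<I}(i\mu T(h))^k/k!\,.$$
The spectrum of $E$ is the point $\mu D\Phi(z)$, so $(S^mE)(0)=E(0)=e^{i\mu\Phi(z)}$. Moreover,
$$|e^{i\mu\Phi(z+h)}-E(h)|\le C\bigl(|\mu||h|^r+|\mu T(h)|^I\bigr)\,.$$
Integrating against the kernel of $S^m$ gives the bound $C(2^{m-mr}+2^{-mI})$.
\end{proof}

Put $c=2^{-4}\min\{c_0,1\}$, and let $\gamma_1$ denote the first component of $\gamma$.

\begin{lemma}[Isolating a leaf]\label{isolate}
Let $\Gamma$ be generic and let $\lambda=c2^\ell\ge1$. For every Schwartz function $f$ on $\real^n$ with spectrum in $|\xi|\le2^{\ell+1}$,
$$\|(\theta g)_\Gamma f\|_{B^s}\le C\Bigl(\sup_{\Gamma'\in\FF}\|f\,\phi(\lambda(\gamma_1'-\gamma_1))\|_{B^s}+2^{-\ell(r-1)}\|f\|_p\Bigr)\,.$$
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the expression in parentheses. View $f$ as a function on $\real^d$ independent of $y$, and set
$$G(x,y)=\phi(\lambda(y_1-\gamma_1(x)))\,,\qquad u=f\,S^\ell G\,.$$
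By Lemma~\ref{phase},
\begin{equation}\label{err}
|u-fG|\le C2^{-\ell(r-1)}|f(x)|\,.
\end{equation}
Hence $|u|_s\le C\mathcal R$. The spectrum of $u$ lies in $|\xi|\le2^{\ell+2}$, and the functions $(\partial^\alpha\theta)_{\Gamma'}$ are uniformly bounded in $C^r$. So \eqref{bern} and \eqref{star} give $\|\theta u\|_{t,s}\le C\lambda^t\mathcal R$.

Now apply \eqref{BMP} to $\theta u\in C^\infty(K)$, and then \eqref{diff} with $h=(0,e_1/\lambda)$. We get $|\Delta_h^JS^k(g\theta u)|_s\le C\mathcal R$. By \eqref{err} and \eqref{young} in $L_p$, also
$$|\Delta_h^JS^k(g\theta fG)|_s\le C\mathcal R\,,\qquad\forall k\ge0\,.$$
The continuous function $G$ equals $1$ on $\Gamma$ and vanishes on $\Gamma+ih$ for $1\le i\le J$. As $\Gamma$ is generic, $(\Delta_h^JS^k(g\theta fG))_\Gamma$ tends boundedly and almost everywhere to $(-1)^J(\theta g)_\Gamma f$ as $k\to\infty$. Fatou's lemma concludes the proof.
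\end{proof}

Fix $\zeta\in C_c^\infty(\real^n)$ equal to $1$ on $[-3/2,3/2]^n$. For a cube $Q$ with centre $x_Q$ and side $R\le1$, put $\zeta_Q(x)=\zeta((x-x_Q)/R)$. Since $\|\zeta_Q\|_{B^\sigma_{p',1}}\le CR^{n/p'-\sigma}$, duality gives
\begin{equation}\label{dual}
\Bigl|\int\zeta_Qf\D x\Bigr|\le CR^{n/p'-\sigma}\|f\|_{B^s}\,.
\end{equation}
If $\sigma\le n/p'$ and $R\le1$, we also have
\begin{equation}\label{bump}
\|E((\cdot-x_0)/R)\|_{B^s}\le CR^{n/p+\sigma}(\|E\|_1+\|E\|_\infty)\,.
\end{equation}
Indeed, the $L_p$ norm of the $i$-th dyadic piece is at most $CR^{n/p}\|E\|_p$, which we use for $2^iR\ge1$, and at most $C2^{in/p'}R^n\|E\|_1$, which we use otherwise.

The last lemma is classical, see \cite{Gu}. We include its short proof.

\begin{lemma}\label{rigid}
If $H\in B^{1/p'}_{p',1}(\real^n)$ takes only the values $0$ and $1$ on an open cube, then $H$ is almost everywhere constant on that cube.
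\end{lemma}

\begin{proof}
If $p'=\infty$, then $H$ is continuous. If $p'=1$, then $H\in W^1_1$, and $\nabla H$ vanishes almost everywhere on each level set. Otherwise,
$$\|\Delta_vH\|_{p'}\le C\sum_m\min\{1,2^m|v|\}\|\tilde S_mH\|_{p'}=o(|v|^{1/p'})\,.$$
Inside the cube, $|\Delta_vH|=|\Delta_vH|^{p'}$. So $\Delta_vH=o(|v|)$ locally in $L_1$ there, and the distributional gradient vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b)}

In Steps 1 and 2, $\Gamma$ is a generic leaf and $\beta=(\theta g)_\Gamma$. Constants do not depend on $\Gamma$.

\smallskip
\emph{Step 1: Regularity along the leaves.}
Take $f=\tilde S_\ell f_0$ in Lemma~\ref{isolate}, with $f_0$ a Schwartz function. By Lemma~\ref{phase}, the factor $\phi(\lambda(\gamma_1'-\gamma_1))$ differs by $O(2^{-\ell(r-1)})$ from a uniformly bounded function with spectrum in $|\xi|\le2^{\ell-3}$. The product of that function with $f$ has spectrum in $2^{\ell-2}\le|\xi|\le2^{\ell+2}$. Since $\sigma<r-1$, we obtain
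$$\|\beta\,\tilde S_\ell f_0\|_{B^s}\le C2^{-\ell\sigma}\|f_0\|_p\,.$$
This bound is trivial for the finitely many $\ell$ with $c2^\ell<1$. Apply \eqref{dual} and take the supremum over $f_0$. For every cube $Q$ of side $R\le1$, we get
\begin{equation}\label{single}
\|\tilde S_\ell(\zeta_Q\beta)\|_{p'}\le C(2^\ell R)^{-\sigma}R^{n/p'}\,,\qquad\ell\ge0\,.
\end{equation}
The left-hand side is also at most $CR^{n/p'}$. Summing over $\ell$ with the factors $\min\{1,2^\ell|v|\}$ gives
\begin{equation}\label{osc}
\|\Delta_v(\zeta_Q\beta)\|_{p'}\le C_{\sigma'}(|v|/R)^{\sigma'}R^{n/p'}\qquad\text{if }0<\sigma'\le\sigma\text{ and }\sigma'<1\,.
\end{equation}

\smallskip
\emph{Step 2: If $\sigma p'\ge1$, then $g$ is locally constant on generic leaves.}
Let $Q$ be a closed cube of side at most $1$, above which $\Gamma$ lies in $U$. We show that $\beta$ is almost everywhere constant on $Q$. If $\sigma p'>1$, then \eqref{single} gives $\zeta_Q\beta\in B^{1/p'}_{p',1}$, and Lemma~\ref{rigid} applies.

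Let $\sigma=1/p'$, and suppose that $\beta$ is not almost everywhere constant on $Q$. Join a density point of $\{\beta=0\}$ to a density point of $\{\beta=1\}$ by a segment in $Q$. By continuity, for each large $j$ there is $x_j\in Q$ such that $\beta$ has mean $1/2$ on the cube $Q_j$ with centre $x_j$ and side $2^{-j}$. Put $\beta_j(x)=\beta(x_j+2^{-j}x)$. Apply \eqref{osc} to fixed dilates of $Q_j$. By the Kolmogorov--Riesz theorem, a subsequence of $\beta_j$ converges locally in $L_1$ to a function $\beta_\infty$. This limit takes only the values $0$ and $1$, and it has mean $1/2$ on the unit cube.

Fix $N\ge1$ and Schwartz functions $F_1,\dots,F_N$ with $\|F_m\|_p\le1$. Put
$$F=\sum_{m=1}^N2^{m\sigma}\tilde S_mF_m\,,\qquad f(x)=F(2^j(x-x_j))\,,\qquad\omega_j=2^{-j(n/p+\sigma)}\,.$$
By scaling, $\|f\|_{B^s}\le C\omega_j$. Here and below, $C$ is independent of $N$ and of the $F_m$. We apply Lemma~\ref{isolate} with $\ell=j+N$, and let $j\to\infty$. Since $\sigma<r-1$, the term $2^{-\ell(r-1)}\|f\|_p$ is $o(\omega_j)$.

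For the other term, let $\Phi=\gamma_1'-\gamma_1$, let $\Phi_0$ be its affine approximation at $x_j$, and put $\varrho=\min\{1,r-1\}$. Then
$$|\phi(\lambda\Phi(x))-\phi(\lambda\Phi_0(x))|\le C2^{N-j\varrho}\,|2^j(x-x_j)|^{1+\varrho}\,.$$
By \eqref{bump} and the decay of $F$, replacing $\Phi$ by $\Phi_0$ costs $o(\omega_j)$, uniformly in $\Gamma'$.

The function $G=\phi(\lambda\Phi_0)$ has the form $\phi(\xi_0x+v_0)$. Use the Morrey norm with $\kappa=1$. Then $\|G\|_\MM\le C/(1+|\xi_0|)$, while $\tilde S_mG=0$ for $2^m>C(1+|\xi_0|)$. Therefore $\sum_m2^m\|\tilde S_mG\|_\MM\le C$, uniformly in $\xi_0$ and $v_0$. The endpoint case of Lemma~\ref{leafmult} gives $\|fG\|_{B^s}\le C\omega_j$.

Altogether, $\|\beta f\|_{B^s}\le(C+o(1))\omega_j$. Apply \eqref{dual} on $Q_j$, rescale, and pass to the limit. We find $|\int\zeta\beta_\infty F\D x|\le C$. Taking the supremum over the $F_m$ and letting $N\to\infty$, we get
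$$\sum_{m\ge1}2^{m/p'}\|\tilde S_m(\zeta\beta_\infty)\|_{p'}\le C\,.$$
By Lemma~\ref{rigid}, $\beta_\infty$ is constant on the unit cube, which contradicts its mean being $1/2$.

\smallskip
\emph{Step 3: Conclusion if $\sigma p'\ge1$.}
Take a closed plate in $U$, with data $\Gamma,Q,\epsilon$. Take $\eta\in C_c^\infty(Q)$ with integral $1$. By \eqref{BMP}, $|S_k(\theta g)|_s\le C2^{-kt}$. So the series
$$\sum_{k\ge0}\int\eta(x)\,S_k(\theta g)(x,\gamma(x)+y)\D x$$
converges uniformly to a continuous function of $y$. For almost every $|y|<\epsilon$, Step 2 shows that its sum is the constant value, $0$ or $1$, of $g$ on $\Gamma+(0,y)$ above $Q$. By continuity, this value does not depend on $y$. Thus $g$ is almost everywhere constant on the plate. As $U$ is arbitrary, the claim follows.

\smallskip
\emph{Step 4: Conclusion if $\kappa:=\sigma p'<1$.}
Now $t<\sigma<1$. Consider a plate in $U$, with data $\Gamma,Q,\epsilon$, and let $|h|\le\epsilon$. We may assume that $R$ and $\epsilon/R$ are small, so that all the points used below lie in $\{\theta=1\}$. Assume first that $\Gamma$ and $\Gamma+h$ are generic, and put
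$$A_0(x)=g(x,\gamma(x))\,,\qquad A_1(x)=g((x,\gamma(x))+h)\,.$$
The function $A_1$ is a translate of $g_{\Gamma+h}$. Both functions take values in $\{0,1\}$, so the $p'$-th power of \eqref{osc}, with $\sigma'=\sigma$, gives
\begin{equation}\label{along}
\int_Q|\Delta_vA_i|\D x\le C(|v|/R)^\kappa R^n\,,\qquad|v|\le R\,,\ i=0,1\,.
\end{equation}

To compare $A_0$ with $A_1$, partition $Q$ into equal cubes $Q'$ of side $R'\in[L\epsilon,2L\epsilon]$, where $L\ge1$ is a large constant. For each $Q'$, let $\varphi\ge0$ be a smooth bump function at scale $R'$, centred on $\Gamma$ and supported above $Q'$, such that $\varphi_\Gamma$ has mean $1$ on $Q'$. By \eqref{star} and \eqref{bump}, $\|\varphi\|_{t,s}\le C(R')^{n/p+\sigma-t}$. Apply \eqref{BMP}, then \eqref{diff} with $J=1$, let $k\to\infty$, and use \eqref{dual} on $Q'$. This gives
$$\Bigl|\int(\Delta_h(g\varphi))_\Gamma\D x\Bigr|\le C(\epsilon/R')^t|Q'|\,.$$
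Since $|\Delta_h\varphi|\le C\epsilon/R'$, we can fix $L$ so that
\begin{equation}\label{across}
\Bigl|\int\varphi_\Gamma\,(A_1-A_0)\D x\Bigr|\le CL^{-t}|Q'|\le|Q'|/2\,.
\end{equation}

Let $a_i\in\{0,1\}$ be a value which $A_i$ takes on at least half of $Q'$, and set
$$o_i(Q')=\int_{Q'}|A_i-a_i|\D x\le\frac1{|Q'|}\int_{Q'}\int_{Q'}|A_i(x)-A_i(x')|\D x\D x'\,.$$
If $a_0=a_1$, then $\int_{Q'}|A_1-A_0|\le o_0+o_1$. If $a_0\ne a_1$, then \eqref{across} forces $|Q'|\le C(o_0+o_1)$. In both cases, $\int_{Q'}|A_1-A_0|\le C(o_0+o_1)$. Summing over $Q'$ and using \eqref{along}, we obtain
$$\int_Q|A_1-A_0|\D x\le\frac C{(R')^n}\sum_{i=0}^1\int_{|v|\le\sqrt nR'}\int_Q|\Delta_vA_i|\D x\D v\le C(\epsilon/R)^\kappa R^n\,.$$
For an arbitrary $\Gamma$, this bound applies to $\Gamma+(0,y)$ for almost every $|y|\le\epsilon$. Averaging over $y$ gives \eqref{plate}. \qed

\subsection{Proof of Corollary~\ref{smooth}}

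(a) We check that $\Lambda$ is locally $1$-transversal. Work in a ball on which $\partial\Lambda$ is covered by finitely many transversal Lipschitz hypersurfaces. Let $\{\tau=0\}$ be one of them, with $\nabla\tau$ in the compact convex set $\mathbf D$, and put $c_1=\operatorname{dist}(\mathbf D,\NN)>0$.

Consider a plate in the ball, and let $E$ be the tangent space of its leaf above the centre of $Q$. Since $E^\perp\subset\NN$, the projection of $\mathbf D$ to $E$ is a convex set at distance at least $c_1$ from $0$. So there is a unit vector $e\in E$ with $\xi e\ge c_1$ for all $\xi\in\mathbf D$. The $D\gamma$ are uniformly H\"older. Hence, if $R$ is small, $x\mapsto\tau(x,\gamma(x)+y)$ increases at rate at least $c_1/2$ on $Q$ in the direction of the projection of $e$ to $\real^n$.

By Fubini's theorem, $\{|\tau|\le C\epsilon\}$ occupies a proportion $O(\epsilon/R)$ of the plate. If $1_\Lambda(z+h)\ne1_\Lambda(z)$, the segment $[z,z+h]$ meets $\partial\Lambda$, so $|\tau(z)|\le C\epsilon$ for one of the functions $\tau$. This proves \eqref{plate} with $\kappa=1$, and Theorem~\ref{suff} applies.

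On $M$, multiplication by $1_\Lambda$ commutes with the partition of unity, so the bound holds chart by chart. For the closure of $C^\infty(M)$, first split a smooth $\varphi$ into pieces with small supports. For each piece, mollify $1_\Lambda$ in one chart. The resulting smooth approximations of $1_\Lambda$ satisfy \eqref{plate} with $\kappa=1$ uniformly in every chart, since they are constant outside an $O(\epsilon_0)$-neighbourhood of $\partial\Lambda$ and have gradient $O(1/\epsilon_0)$, where $\epsilon_0$ is the mollification scale. Their difference $g_0$ with $1_\Lambda$ is supported in that neighbourhood. Let $\varphi_0$ be one of the pieces, read in a chart and multiplied by $\theta_\omega$. By the proportion estimate above, $\|(g_0\varphi_0)_\Gamma\|_\MM\le C\epsilon_0^\kappa$ for $0<\kappa\le1$. Thus, for each fixed $\ell$, the functions $S_\ell(g_0\varphi_0)$ tend to $0$ in the Schwartz space as $\epsilon_0\to0$. Together with the uniform bound on $\|g_0\varphi_0\|_{t+\delta,s}$ given by \eqref{bound}, this yields $\|g_0\varphi_0\|_{t,s}\to0$.

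(b) Theorem~\ref{main}(b) shows that $|s|p'<1$, that is, $s>-1+1/p$. It also shows that $\Lambda$ is $\kappa$-transversal near $z_0$, with $\kappa=|s|p'>0$. Suppose that $\nu\in\NN$, and orient $\nu$ towards $\Lambda$. The leaves have bounded slopes, so the $y$-component $\nu_y$ of $\nu$ is nonzero.

For small $\delta>0$, choose a leaf through $z_0$ with a unit normal at $z_0$ within $\delta^2$ of $\nu$. Take the plate centred at $z_0$ with $\epsilon=\delta R$, put $h=\epsilon\nu$, and let $R\to0$. After dilation by $1/R$ about $z_0$, the set $\Lambda$ tends to $\{\nu z>0\}$, and the plate tends to
$$\{(x,D\gamma(x_0)x+y)\mid x\in[-1/2,1/2]^n\,,\ |y|\le\delta\}\,,$$
where $x_0$ is the $x$-component of $z_0$. On this set, $\nu z=\nu_yy+O(\delta^2)$. So the points with $-\delta<\nu z<0$ fill a proportion of it which is bounded below independently of $\delta$. These points are moved into the half-space by $\delta\nu$. This contradicts \eqref{plate} when $\delta^\kappa$ is small.

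The statement on half-spaces follows by combining this with (a). \qed

\end{document}
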